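# ARC SCHEMES, $q$-ASYMPTOTICS, AND ADJOINT DIVISORS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The sections of a line bundle on the arc scheme of a smooth projective variety are counted by a $q$-series, which in the toric case is the lattice point enumerator of Anderson and Shah. We study this series for an arbitrary variety, as $q\to1$ and the line bundle grows. Its growth rate is a concave function on the big cone, which detects uniruledness and determines the Fujita invariant. At a second scale, its coefficients converge to the Duistermaat-Heckman measure of an adjoint divisor. For polytopes, the limit measures follow the minimal model program until only a point remains.

## 1. Introduction

Passing from a projective variety to its arc scheme replaces the dimension of a space of sections by a power series in $q$. For a toric variety, Anderson and Shah showed that this series counts the lattice points of a polytope with explicit weights [AS23]. The interval $[0,k]$ gives

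$$(*)\qquad \sum_{j=0}^k\frac{x^j}{(q;q)_j\,(q;q)_{k-j}},$$

where $(q;q)_j=(1-q)\cdots(1-q^j)$. If $q$ is fixed and $k$ is large, the coefficients are spread evenly over the interval. If $q\to1$ first, they become proportional to binomial coefficients.

Two intermediate scales reveal more. When $q^{tk}=1-q$ with $0<t<1/2$, the ratio $j/k$ becomes uniformly distributed on $[t,1-t]$. When $q=e^{-c/k}$, the logarithm of $(*)$ at $x=1$ is asymptotic to
$$\frac kc\left(\frac{\pi^2}3-2\,\mathrm{Li}_2(e^{-c/2})\right),$$
where $\mathrm{Li}_2(z)=\sum_{j\ge1}z^j/j^2$. The canonical divisor of $\mathbb P^1$ appears in both statements: $[t,1-t]$ is the polytope of $\mathcal O(1)+tK$, and this class leaves the effective cone at $t=1/2$.

We prove that both phenomena occur on every smooth projective variety, although no formula like $(*)$ is available there.

Let $X$ be a smooth complex projective variety of dimension $n\geq1$, with canonical bundle $K$. Fix a principal bundle $\widehat X\to X$ under a torus $G$, possibly trivial, and put $r=\dim\widehat X$. The $G$-invariant functions on the arc scheme of $\widehat X$ form a sheaf of algebras $\mathcal J=\bigoplus_{m\ge0}\mathcal J_m$ on $X$, graded by loop rotation. For a line bundle $D$, write $\mathcal J_m(D)=\mathcal J_m\otimes D$ and
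$$Z_D(q)=\sum_{m\ge0}h^0(X,\mathcal J_m(D))\,q^m.$$
For trivial $G$, this counts Green-Griffiths jet differentials of all orders. When $X$ is toric and $\widehat X$ comes from the Cox construction, it is the series of [AS23] at $x=1$.

**Theorem 1.** *For every big class $\delta\in N^1(X)_{\mathbb R}$, the limit*
$$\Phi(\delta)=\lim_{\varepsilon\to0,\ \varepsilon D\to\delta}\ \varepsilon\log Z_D(e^{-\varepsilon})$$
*exists. The function $\Phi$ is concave and continuous on the big cone, and $0\le\Phi\le r\pi^2/6$.*

We call $\Phi$ the *free energy*. Theorem 4.4 refines the statement to individual weight spaces of a torus action. The refinement provides, for any variety, an analogue of the potential which Anderson and Shah attach to a polytope.

The free energy sees the birational geometry of $X$. For big $\delta$, let
$$\tau(\delta)=\sup\{t\mid \delta+tK\text{ is pseudoeffective}\}.$$
By [BDPP13], this is finite exactly when $X$ is uniruled. For nef $\delta$, its reciprocal is the Fujita invariant, the exponent in the conjectures of Batyrev and Manin [BM90].

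**Theorem 2.** *The variety $X$ is uniruled if and only if $\Phi<r\pi^2/6$ on the whole big cone. More precisely:*

(a) *If $X$ is not uniruled, then $\Phi(\delta)=r\pi^2/6$ for all sufficiently ample $\delta$. If $X$ is of general type, this holds for all big $\delta$.*

(b) *If $X$ is uniruled, $\delta$ is nef and big, and $\tau=\tau(\delta)$, there is a constant $C$ such that*
$$\mathrm{Li}_2(e^{-c\tau})\ \le\ \frac{r\pi^2}6-\Phi(c\delta)\ \le\ C\,c\,e^{-c\tau}\qquad\text{for all }c\ge1 .$$

Thus $\tau(\delta)$ is the exact exponential rate at which $\Phi(c\delta)$ approaches $r\pi^2/6$.

Next suppose that a torus $T$, with character lattice $M$, acts on $\widehat X$ and commutes with $G$. If $D$ is linearized, then $Z_D=\sum_{u\in M}Z_{D,u}$ decomposes by weights. Define $s=s(q)$ by
$$q^s=1-q .$$

**Theorem 3.** *Let $k\to\infty$ and $q\to1$, with $s(q)/k\to t\in[0,\infty)$. For every linearized line bundle $D$,*
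$$\frac{(q;q)_\infty^r}{k^n}\,Z_{kD}(q)\longrightarrow\frac{\mathrm{vol}(D+tK)}{n!}.$$
*If $D+tK$ is big, the measures with mass $k^{-n}(q;q)^r_\infty Z_{kD,u}(q)$ at $u/k$ converge weakly to the Duistermaat-Heckman measure of $D+tK$.*

For polytopes we can continue past the time at which the volume vanishes. Let $P=\{u\mid\ell_i(u)\ge0,\ 1\le i\le r\}$ be a full-dimensional polytope in $M_{\mathbb R}$, where $\ell_i(u)=\langle u,v_i\rangle+a_i$ with $v_i$ and $a_i$ integral. Shrink $P$ by imposing $\ell_i\ge t$. When the dimension drops, restrict to the affine span, discard the $\ell_i$ which have become constant, and go on shrinking. This produces a polytope $P^{(t)}$ for every $t\geq 0$.

**Theorem 4.** *Give each $u\in kP\cap M$ a probability proportional to $\prod_i 1/(q;q)_{\langle u,v_i\rangle+ka_i}$. If $k\to\infty$ and $s(q)/k\to t\in(0,\infty)$, the law of $u/k$ converges to the uniform measure on $P^{(t)}$.*

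The Gaussian limit of [AS23, S23] concerns toric varieties, with $q\to1$ taken before $k\to\infty$. The closest precedent for Theorem 3 is Demailly's work on jet differentials [D11], which builds on [GG80]. He fixes the order, lets the weight tend to infinity, and finds by a probabilistic argument that the canonical bundle governs the count at large order. Cadorel made this algebraic by splitting the cotangent bundle and estimating $h^0-h^1$ [C19], and we borrow those steps in Section 3.

Such estimates apply while the adjoint class is positive. For a uniruled variety, Theorems 1 and 2 concern the opposite range, where the sections are exponentially fewer than the rank of $\mathcal J_m$. Our main tool there is Proposition 4.2, which produces sections by evaluating several given ones at different points of the formal disc and letting the points collide. The construction is modeled on the fusion product of Feigin and Loktev [FL99]; what we add is a bound on the weights of the resulting sections. The upper bound for $\Phi$ comes from Mori fiber spaces [BCHM10] and a theorem of Ou [Ou17].

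## 2. Arc schemes and random partitions

We write line bundles additively and fix norms on Néron-Severi spaces. Throughout, $q=e^{-\varepsilon}$ with $0<\varepsilon\le1$. The letter $C$ denotes a constant which may change from line to line. The torus $T$ may be trivial.

Choose a $T$-fixed point $o\in X$. On an invariant neighborhood $U$, choose étale coordinates $z_1,\dots,z_n$ vanishing at $o$, which are eigenfunctions of weights $\alpha_1,\dots,\alpha_n$. Shrinking $U$, trivialize $\widehat X$ by eigenfunctions $g_{n+1},\dots,g_r$. For an arc $\gamma(\zeta)$ and $j\ge1$, let $z_{i,j}$ be the coefficient of $\zeta^j$ in $z_i(\gamma(\zeta))$ if $i\le n$, and in $\log g_i(\gamma(\zeta))$ if $i>n$. Then
$$\mathcal J|_U=\mathcal O_U[\,z_{i,j}\mid 1\le i\le r,\ j\ge1\,],$$
where $z_{i,j}$ has weight $j$. Translation of arcs gives a global derivation $\partial$ of $\mathcal J$, with
$$\partial z_{i,j}=(j+1)z_{i,j+1},\qquad \partial f=\sum_{i\le n}\frac{\partial f}{\partial z_i}z_{i,1}\quad(f\in\mathcal O_U).$$
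The monomials $z^\lambda$ are indexed by $r$-tuples of partitions. We write $|\lambda|$ for the weight and $N_i=N_i(\lambda)$ for the number of parts of the $i^{\text{th}}$ partition.

The bundle $\mathcal E=\mathcal J_1$ is an extension of $\mathcal O_X^{r-n}$ by $\Omega_X$, so $\det\mathcal E=K$. Modulo the square of the ideal $\mathcal J_{>0}$, the $z_{i,j}$ transform like the $z_{i,1}$. Filtering by powers of this ideal therefore gives

$$(1)\qquad \operatorname{gr}\mathcal J_m=\bigoplus_{l_1+2l_2+\cdots=m}\mathrm{Sym}^{l_1}\mathcal E\otimes\mathrm{Sym}^{l_2}\mathcal E\otimes\cdots .$$

**Example 2.1.** Let $X$ be toric, and let $\widehat X\subset\mathbb C^r$ be the open set of the Cox construction. Its complement has codimension at least two, so the functions on its arc scheme are the polynomials in the coefficients of $r$ power series. Counting monomials gives
$$Z_{D,u}(q)=\prod_{i=1}^r\frac1{(q;q)_{\ell_i(u)}}$$
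for $u$ in the polytope of $D$, as in [AS23, Theorem 4.1].

**Lemma 2.2.** *There is an effective divisor $E$ such that, for all $m$ and $D$, the coefficients $f_\lambda$ of any global section $\sum f_\lambda z^\lambda$ of $\mathcal J_m(D)$ lie in $H^0(X,D+mE)$.*

*Proof.* Take a second chart $z'$ at the generic point of a prime divisor in $X\smallsetminus U$. Each $z'_{i,1}$ is a linear combination of $z_{1,1},\dots,z_{r,1}$ with rational coefficients, and $z'_{i,j}=\partial^{j-1}z'_{i,1}/j!$. The derivation $\partial$ acts on coefficients through finitely many rational vector fields, so it raises pole orders along the divisor by a bounded amount. The coefficients of $z'_{i,j}$ thus have poles of order at most $Cj$, and those of a monomial of weight $m$ have poles of order at most $Cm$. $\square$

The frame $z_{1,1},\dots,z_{r,1}$ defines a complete flag in $\mathcal E|_U$. Choose a smooth projective modification $\pi\colon Y\to X$, an isomorphism over $U$, on which it extends to a flag of subbundles. Let $A_1,\dots,A_r$ be the quotients, so $\sum A_i=\pi^*K$. Refining (1), we obtain a filtration of $\pi^*\mathcal J_m(D)$ whose steps are spanned over $U$ by monomials, and whose quotients are the line bundles

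$$(2)\qquad D_\lambda=\pi^*D+\sum_iN_i(\lambda)A_i,\qquad|\lambda|=m .$$

For a nonzero section of a line bundle on $Y$, let $\nu\in\mathbb Z^n$ be the lexicographically first exponent of its expansion at $o$. By [LM09, Theorems A and B], there is a closed convex cone in $\mathbb R^n\times N^1(Y)_{\mathbb R}$ whose fiber $\Delta(\xi)$ contains these exponents for all line bundles of class $\xi$, and has Lebesgue measure $\mathrm{vol}(\xi)/n!$. (For classes which are not big, this follows by adding a small ample class.) The fibers are bounded, so $\Delta(\xi)$ lies in the ball of radius $C\|\xi\|$. In particular, $h^0(X,D)\le C(1+\|D\|)^n$.

Let $w(D)\in M$ be the weight of a generator of $D$ at $o$.

**Lemma 2.3.** *The space $H^0(X,\mathcal J_m(D))$ has a basis of eigenvectors labeled by distinct pairs $(\lambda,\nu)$, with $|\lambda|=m$ and $\nu\in\Delta(D_\lambda)\cap\mathbb Z^n$. The vector labeled $(\lambda,\nu)$ has weight $w(D)+\sum_{i\le n}(\nu_i+N_i)\alpha_i$.*

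*Proof.* A nonzero section lies in a smallest step of the filtration, and so determines a nonzero section of some $D_\lambda$. Let $\nu$ be the exponent of the latter. Given two sections with the same pair, we can cancel their leading terms, so each weight space has a basis with distinct pairs. The weight is read off from the leading term. $\square$

Now choose $\lambda$ at random, with probability $(q;q)_\infty^rq^{|\lambda|}$. The $N_i$ are independent, with distribution function
$$f_q(b)=\mathbb P(N_i\le b)=\frac{(q;q)_\infty}{(q;q)_b}=\prod_{j>b}(1-q^j).$$
Since $\sum_{j>b}q^j=q^{b+1-s}$, we have

$$(3)\qquad 1-f_q(b)\ \le\ q^{b+1-s}\ \le\ -\log f_q(b)\ \le\ \frac{q^{b+1-s}}{1-q^{b+1}} .$$

So $\varepsilon(N_i-s)$ has exponential tails, uniformly in $q$. This is a form of the Erdős-Lehner law [EL41], and it gives

$$(4)\qquad \mathbb E\,|N_i-s|^j\le C_j\,\varepsilon^{-j}\qquad\text{for all }j\ge1 .$$

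Lemma 2.3 and (4) imply

$$(5)\qquad (q;q)^r_\infty Z_D(q)\le C\,(\|D\|+s+1/\varepsilon)^n .$$

Finally, comparing a sum with an integral shows that, uniformly for $0\le b\le\infty$,

$$(6)\qquad -\varepsilon\log(q;q)_b=\frac{\pi^2}6-\mathrm{Li}_2(e^{-\varepsilon b})+O\big(\varepsilon\log(2/\varepsilon)\big).$$

## 3. Adjoint divisors and DH measures

By (2) and (4), a typical quotient $D_\lambda$ differs from $\pi^*(D+sK)$ by $O(1/\varepsilon)$. To lift its sections, we must control the cohomology of the atypical quotients. We use the fact that for a filtered sheaf, $h^0$ is at least the sum of $h^0-h^1$ over the quotients.

On a smooth projective $n$-fold $Y$, fix a very ample $B$ such that $B+L$ is effective for every nef line bundle $L$. It exists by Kodaira vanishing and Castelnuovo-Mumford regularity.

**Lemma 3.1.** *Let $\mathcal G$ be a nonzero torsion-free coherent sheaf with $H^i(\mathcal G(L))=0$ for all $i>0$ and all nef $L$. Put $\chi(j)=h^0(\mathcal G(jB))$. For $k\ge n$ we have $\chi(k)\ge1$, and every line bundle $L$ satisfies*
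$$h^1(\mathcal G(L))\le C\,(1+\|L\|/k)^n\,\chi(k),$$
*with $C$ independent of $\mathcal G$, $L$ and $k$.*

*Proof.* On integers $j\ge0$, the function $\chi$ is a nonnegative, nondecreasing polynomial of degree $n$. Hence $\chi(n)\ne0$. Lagrange interpolation at the points $i\lfloor k/n\rfloor$, for $0\le i\le n$, gives $\chi(j)\le C(1+j/k)^n\chi(k)$.

Choose $1\le l\le C(1+\|L\|)$ with $lB\pm L$ nef. The Koszul complex of $n+1$ sections of $lB$ without common zeros gives an exact sequence
$$0\to\mathcal G(L)\to\mathcal G(L+lB)^{n+1}\to\mathcal G(L+2lB)^{\binom{n+1}2}\to\cdots,$$
in which all terms after the first are acyclic. Since $B+(lB-L)$ is effective, $h^1(\mathcal G(L))\le\binom{n+1}2\chi(3l+1)$. $\square$

**Proposition 3.2.** *There is an ample class $H$ on $X$ such that*
$$(q;q)_\infty^rZ_D(q)\ge\tfrac12$$
*whenever $D+sK-H/\varepsilon$ is pseudoeffective.*

*Proof.* Put $s_0=\lfloor s\rfloor$ and $k=\lceil C_1/\varepsilon\rceil$, where the large constant $C_1$ is chosen below. If $H$ is ample enough in terms of $C_1$, the hypothesis implies that
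$$\pi^*(D+s_0K)-2kB-K_Y$$
is big. Write it as the sum of an ample class and an effective $\mathbb Q$-divisor, and let $\mathcal I$ be the multiplier ideal of that divisor. By Nadel vanishing [L04, Theorem 9.4.8], Lemma 3.1 applies to
$$\mathcal G=\mathcal I\big(\pi^*(D+s_0K)-2kB\big).$$

The subsheaf $\mathcal I\otimes\pi^*\mathcal J_m(D)$ is filtered with quotients $\mathcal G(2kB+R_\lambda)$, where $R_\lambda=\sum(N_i-s_0)A_i$. If $\|R_\lambda\|/k$ is below a fixed positive constant, then $(k-1)B+R_\lambda$ is nef, so the quotient has $h^1=0$ and $h^0\ge\chi(k)$. Otherwise we use Lemma 3.1. In both cases
$$(h^0-h^1)\big(\mathcal G(2kB+R_\lambda)\big)\ge\chi(k)\big(1-C\|R_\lambda\|^n/k^n\big),$$
with $C$ independent of $C_1$. Taking expectations and using (4), we obtain $(q;q)^r_\infty Z_D(q)\ge\chi(k)(1-C/C_1^n)$. This is at least $1/2$ for large $C_1$. $\square$

The Duistermaat-Heckman measure of a big linearized bundle $L$ is the limit of the weight distributions of $H^0(X,kL)$, rescaled by $1/k$ and divided by $k^n$ [BP90]. By Okounkov's construction [Ok96, LM09], it is the image of Lebesgue measure on $\Delta(\pi^*L)$ under $\nu\mapsto w(L)+\sum\nu_i\alpha_i$. This description extends it continuously to real big classes. Note that $w(K)=\sum\alpha_i$.

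*Proof of Theorem 3.* Let $\mu_k$ be the measure in the statement, and put $\xi=\pi^*(D+tK)$. Since $\varepsilon s\to\infty$, we have $\varepsilon k\to\infty$. By (4), $N_i/k\to t$ in every moment.

Let $f\ge0$ be bounded and continuous on $M_{\mathbb R}$. Lemma 2.3 gives
$$\int f\,d\mu_k\le\mathbb E\Bigg[k^{-n}\sum_{\nu\in\Delta((kD)_\lambda)\cap\mathbb Z^n}f\Big(w(D)+\sum_{i\le n}\frac{\nu_i+N_i}k\,\alpha_i\Big)\Bigg].$$
The bracket is at most $C(1+\sum N_i/k)^n$, so it is uniformly integrable. The Okounkov cone is closed, so the bodies $\frac1k\Delta((kD)_\lambda)$ eventually lie in any neighborhood of $\Delta(\xi)$ when all $N_i/k\to t$. Therefore

$$(7)\qquad\limsup\int f\,d\mu_k\le\int_{\Delta(\xi)}f\Big(w(D)+\sum(\nu_i+t)\alpha_i\Big)\,d\nu .$$

If $\xi$ is not big, taking $f=1$ finishes the proof.

Suppose $\xi$ is big and fix $\eta>0$. By Fujita approximation [L04, Theorem 11.4.4], on a further modification we have $\xi=A+E'$, with $A$ ample, $E'$ effective and $A^n>\mathrm{vol}(\xi)-\eta$. Twist the pullback of $\mathcal J_m(kD)$ by $-\lfloor kE'\rfloor$. The classes of its quotients, divided by $k$, converge to $A$ in every moment. Quotients close to $kA$ have no higher cohomology, by Kodaira vanishing, so Riemann-Roch computes their sections. For the others, Lemma 3.1 with a fixed invertible $\mathcal G$ gives $h^1(L)\le C(1+\|L\|)^n$, so they contribute $o(k^n)$ in expectation.

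It follows that $\liminf\mu_k(M_{\mathbb R})\ge A^n/n!$. Letting $\eta\to0$, the total masses converge to $\mathrm{vol}(\xi)/n!$. Applying (7) to both $f$ and $\sup f-f$ proves weak convergence. $\square$

## 4. Fusion and the free energy

In this section $T$ acts faithfully on $X$, so the $\alpha_i$ generate $M$. Every weight space of $D$ is the space of invariants for another linearization, so we consider
$$h_m(D)=\dim H^0(X,\mathcal J_m(D))^T,\qquad Z^T_D(q)=\sum_mh_m(D)q^m .$$
The class of a linearized bundle $D$ is $(c_1(D),w(D))\in N^1(X)_{\mathbb R}\times M_{\mathbb R}$. Let $\mathcal C$ be the interior of the convex cone spanned by the bundles having a nonzero invariant section. For trivial $T$, this is the big cone.

**Lemma 4.1.** *If $\varepsilon\to0$ and $\varepsilon D\to\delta\in\mathcal C$, then eventually $D$ has a nonzero invariant section.*

*Proof.* Fix a very ample $H_0$. First suppose $\delta=(A,-\sum\nu_i\alpha_i)$, where all $\nu_i>0$ and $A-(\sum\nu_i)H_0$ is ample. As the $\alpha_i$ generate $M$, we can write $-w(D)=\sum b_i\alpha_i$ with integers $b_i$ such that $\varepsilon b_i\to\nu_i$. Eventually $b_i\geq0$ and $D-(\sum b_i)H_0$ is globally generated, so $D$ separates jets of order $\sum b_i$ at $o$. The jet $\prod z_i^{b_i}$ of $D$ is invariant, and it lifts to an invariant section.

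Any $\delta\in\mathcal C$ is the sum of a small class of this kind and a nonnegative combination $\sum e_jE_j$ of bundles with nonzero invariant sections. Apply the first case to $D-\sum\lfloor e_j/\varepsilon\rfloor E_j$. $\square$

Fix an integer $p\ge0$, and call $z_{i,j}$ *high* if $j>p$. We regard a local section of $\mathcal J$ as a polynomial in the high variables, with coefficients in the domain
$$\mathcal A=\mathcal O(U)[\,z_{i,j}\mid j\le p\,].$$
The *length* of a monomial is its number of factors. Order the high monomials by decreasing weight, then by increasing length, breaking the remaining ties arbitrarily. The *leading monomial* of a section is the first one which occurs in it.

Let $S_p(m,D)$ be the set of leading monomials of nonzero invariant sections of $\mathcal J_m(D)$. By Lemma 2.2, the possible coefficients of a given high monomial lie in a space of dimension at most $(m+1)^{rp}h^0(D+mE)$. Hence

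$$(8)\qquad h_m(D)\le|S_p(m,D)|\cdot(m+1)^{rp}\,h^0(X,D+mE).$$

**Proposition 4.2.** *For $1\le a\le d$, let $S_a\subseteq S_p(m_a,D_a)$ consist of monomials of length at most $L_a$. Put $m_*=d\sum_a(m_a+L_a)$. Then*
$$\sum_{m\le m_*}h_m(D_1+\cdots+D_d)\ \ge\ \prod_{a=1}^d|S_a| .$$

*Proof.* For each $\beta\in S_a$, choose an invariant section $\sigma_{a,\beta}$ with leading monomial $\beta$. Let $V_a$ be their span, and let $V=V_1\otimes\cdots\otimes V_d$.

On an open set where the $D_a$ are trivialized, map $V$ to the completion $\prod_m\mathcal J_m$ by
$$\sigma_1\otimes\cdots\otimes\sigma_d\longmapsto\prod_{a=1}^de^{a\partial}\sigma_a .$$
Each $e^{a\partial}$ is a ring automorphism. Changing the trivializations by units $\phi_a$ therefore multiplies the map by $\prod e^{a\partial}\phi_a$, which is $\prod\phi_a$ plus terms of positive weight. So the subspace $V^{\ge m}$ of vectors whose image has no terms of weight below $m$ is well defined. The component of weight $m$ gives a canonical injection
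$$V^{\ge m}/V^{\ge m+1}\hookrightarrow H^0\big(X,\mathcal J_m(D_1+\cdots+D_d)\big)^T .$$
It remains to show that the image of each nonzero $v\in V$ has a term of weight at most $m_*$. We work on $U$, shrunk so that the $D_a$ are trivial.

For $j\ge0$, put
$$y_{a,i,j}=\sum_{l\ge1}\binom lj\,a^{l-j}z_{i,l}.$$
Then $e^{a\partial}z_{i,j}=y_{a,i,j}$ for $j\ge1$. For $f\in\mathcal O(U)$, Taylor's formula expresses $e^{a\partial}f$ as a power series in the $y_{a,i,0}$ with constant term $f$.

A polynomial of degree at most $d(j+1)$ without constant term is determined by its Taylor coefficients of order at most $j$ at the points $1,\dots,d$. So, for fixed $i$, the span of the $y_{a,i,j'}$ with $j'\le j$ projects isomorphically onto the span of $z_{i,1},\dots,z_{i,d(j+1)}$. For $dj<l\le d(j+1)$, let $\tilde z_{i,l}$ be the element of the first span which projects to $z_{i,l}$. We say that it belongs to *block* $j$.

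We have $\tilde z_{i,l}=z_{i,l}+(\text{terms of higher weight})$. Thus any series can be rewritten in the $\tilde z_{i,l}$, and this does not change its lowest weight. The form $y_{a,i,j}$ involves only the blocks $0,\dots,j$. Let $\bar y_{a,i,j}$ be its component in block $j$. These components form a basis of that block.

For a monomial in the $\tilde z_{i,l}$, consider only the factors from blocks $j>p$. Call their number the length, and the sum of their block indices the *level*.

Write $v=\sum c_{\boldsymbol\beta}\,\sigma_{1,\beta_1}\otimes\cdots\otimes\sigma_{d,\beta_d}$. Among the tuples with $c_{\boldsymbol\beta}\ne0$, let $h$ be the largest total weight. Among those of total weight $h$, let $L$ be the smallest total length. Let $\sigma^\circ_{a,\beta}$ be the sum of the terms of $\sigma_{a,\beta}$ whose high monomial has the same weight and length as $\beta$, with each high $z_{i,j}$ replaced by $\bar y_{a,i,j}$.

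By the choice of ordering, the part of the image of $v$ having level $h$ and length $L$ is obtained from

$$(9)\qquad\sum_{\boldsymbol\beta\text{ of weight }h,\text{ length }L}c_{\boldsymbol\beta}\prod_{a}\sigma^\circ_{a,\beta_a}\ \in\ \mathcal A[\bar y]$$

by applying $e^{a\partial}$ to the coefficients of the $a^{\text{th}}$ factor. The polynomial (9) is nonzero. Indeed, for each $a$ the $\sigma^\circ_{a,\beta}$ have distinct leading monomials, so they are linearly independent over the fraction field of $\mathcal A$, and different values of $a$ use disjoint sets of variables.

The coefficients of (9) are homogeneous of weight $\sum m_a-h$. After the $e^{a\partial}$ are applied, they become series in the blocks $0,\dots,p$, and they change only by terms of higher weight. A variable in block $j$ has weight at most $d(j+1)$. So the image of $v$ contains a monomial of weight at most
$$\Big(\sum m_a-h\Big)+d(h+L)\le m_* .\qquad\square$$

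Let $\Phi^-(\delta)$ and $\Phi^+(\delta)$ be the lower and upper limits of $\varepsilon\log Z^T_D(e^{-\varepsilon})$ as $\varepsilon\to0$ and $\varepsilon D\to\delta$. On $\mathcal C$ we have $0\le\Phi^-\le\Phi^+\le r\pi^2/6$, by Lemma 4.1, (5) and (6).

**Corollary 4.3.** *Fix $q=e^{-\varepsilon}$, and let $S_1,S_2$ be nonempty sets as in Proposition 4.2. Let $\theta_1,\theta_2\ge0$ have sum $1$. If $\delta-\varepsilon(\theta_1D_1+\theta_2D_2)\in\mathcal C$, then*
$$\Phi^-(\delta)\ge\sum_{a=1,2}\theta_a\,\varepsilon\log\big(|S_a|\,q^{m_a+L_a}\big).$$

*Proof.* Let $\varepsilon'\to0$ and $\varepsilon'D'\to\delta$. Put $d_a=\lfloor\theta_a\varepsilon/\varepsilon'\rfloor$ and $d=d_1+d_2$, so $d\varepsilon'\le\varepsilon$. By Lemma 4.1, $D'-d_1D_1-d_2D_2$ eventually has a nonzero invariant section. Apply Proposition 4.2 to $d_a$ copies of $S_a$, and multiply by this section. We get
$$Z^T_{D'}(e^{-\varepsilon'})\ge\prod_{a=1,2}\big(|S_a|\,q^{m_a+L_a}\big)^{d_a},$$
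and $\varepsilon'd_a\to\theta_a\varepsilon$. $\square$

We can now prove the general form of Theorem 1.

**Theorem 4.4.** *On $\mathcal C$ we have $\Phi^-=\Phi^+$, and this function is concave and continuous.*

*Proof.* Suppose $\|D\|\le\varepsilon^{-2}$ and $Z_D^T(q)\ge1$. The terms of $Z^T_D(q)$ with $m>m_0$ add up to at most $q^{m_0/2}Z_D(q^{1/2})$, and $\log Z_D(q^{1/2})\le C/\varepsilon$ by (5) and (6). So, for a suitable constant $C$,

$$(10)\qquad\sum_{m\le C/\varepsilon^2}h_m(D)\,q^m\ge\tfrac12Z_D^T(q).$$

Choose $m$ giving the largest term of this sum. Take $p=\lceil\varepsilon^{-1/2}\rceil$ and $S=S_p(m,D)$. The monomials in $S$ have length at most $L=m/p=O(\varepsilon^{-3/2})$. By (8),

$$(11)\qquad\varepsilon\log\big(|S|\,q^{m+L}\big)\ge\varepsilon\log Z^T_D(q)-O\big(\varepsilon^{1/2}\log(2/\varepsilon)\big).$$

Write $\delta>\delta'$ if $\delta-\delta'\in\mathcal C$. Let $\delta_1,\delta_2\in\mathcal C$ and $\delta>\theta_1\delta_1+\theta_2\delta_2$. Take a sequence $(\varepsilon,D_1)$ realizing $\Phi^+(\delta_1)$, and bundles $D_2$ with $\varepsilon D_2\to\delta_2$. Corollary 4.3 and (11) yield

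$$(12)\qquad\Phi^-(\delta)\ge\theta_1\Phi^+(\delta_1)+\theta_2\Phi^-(\delta_2).$$

Put $\Psi(\delta)=\sup\{\Phi^-(\delta')\mid\delta'\in\mathcal C,\ \delta'<\delta\}$. By (12), $\Psi$ is concave on the open cone $\mathcal C$, hence continuous. The case $\theta_1=1$ of (12) shows that
$$\Psi(\delta)\le\Phi^-(\delta)\le\Phi^+(\delta)\le\Psi(\delta'')\qquad\text{for all }\delta''>\delta .$$
Letting $\delta''\to\delta$ gives $\Phi^-=\Phi^+=\Psi$. $\square$

Theorem 1 is the case of trivial $T$. By (12), we also have $\Phi(\delta)\ge\Phi(\delta')$ whenever $\delta-\delta'$ is big.

## 5. Uniruledness and the Fujita invariant

We now take $T$ to be trivial. The three propositions below prove Theorem 2.

**Proposition 5.1.** *If $K$ is pseudoeffective, then $\Phi(\delta)=r\pi^2/6$ whenever $\delta-H$ is big, with $H$ as in Proposition 3.2. If $K$ is big, this holds for all big $\delta$.*

*Proof.* Let $\varepsilon\to0$ and $\varepsilon D\to\delta$. Since $\varepsilon s\to\infty$, in both cases $\varepsilon D+\varepsilon sK-H$ is eventually big. Apply Proposition 3.2 and (6). $\square$

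**Proposition 5.2.** *If $X$ is uniruled, $\delta$ is big, and $\tau=\tau(\delta)$, then $\Phi(c\delta)\ge r\pi^2/6-Cce^{-c\tau}$ for all $c\ge1$.*

*Proof.* Since $\Phi\ge0$, we may assume that $c$ is large. Choose $H'$ so ample that, for every real class $\xi$, there is a line bundle $D$ with both $\xi-D$ and $H'-(\xi-D)$ ample. Fix $c_0$ such that $c_0\delta-H-H'$ is big. Define $q$ by
$$1-q=e^{-(c-c_0)\tau},\qquad\text{so that}\qquad\varepsilon s=(c-c_0)\tau,$$
and choose $D$ as above for $\xi=c\delta/\varepsilon$. Then
$$\varepsilon(D+sK)-H=(c-c_0)(\delta+\tau K)+(c_0\delta-H-H')+\big(H'-\varepsilon(\xi-D)\big)$$
is pseudoeffective. Proposition 3.2 gives $(q;q)^r_\infty Z_D(q)\ge1/2$.

This time we take $p=0$. By (8) and (10), a random $\lambda$ satisfies $|\lambda|\le C/\varepsilon^2$ and $z^\lambda\in S_0(|\lambda|,D)$ with probability at least $\varepsilon^{C_1}$. Put $L=C_2\varepsilon^{-1}\log(1/\varepsilon)$. By (3), if $C_2$ is large, the probability that $\sum N_i>L$ is less than $\varepsilon^{C_1}/2$. So for some $m$ there is a set $S\subseteq S_0(m,D)$ of monomials of length at most $L$, with
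$$(q;q)^r_\infty\,|S|\,q^m\ge\varepsilon^{C_3}.$$
Since $c\delta-\varepsilon D$ is ample, Corollary 4.3 and (6) give
$$\Phi(c\delta)\ge\varepsilon\log\big(|S|q^{m+L}\big)\ge\frac{r\pi^2}6-C\varepsilon\log(1/\varepsilon).$$
Finally, $\varepsilon\log(1/\varepsilon)\le Cce^{-c\tau}$. $\square$

**Proposition 5.3.** *If $X$ is uniruled and $\delta$ is nef and big, then $\Phi(\delta)\le r\pi^2/6-\mathrm{Li}_2(e^{-\tau(\delta)})$.*

*Proof.* Both $\Phi$ and $\tau$ are concave, hence continuous, on the big cone. So we may assume $\delta=cD$ with $D$ an ample line bundle. Put $\tau=\tau(D)$.

We first find a curve to which sections can be restricted. The minimal model program with scaling of $D$ ends in a Mori fiber space [BCHM10, Corollary 1.3.3]. That is, there are a birational contraction $X\dashrightarrow X'$ and a fibration $X'\to W$ whose general fiber $F$ is a terminal Fano variety of positive dimension, and the transform of $D+\tau K$ is numerically trivial on $F$. The inverse $X'\dashrightarrow X$ is an open immersion away from a subset of codimension at least two, and $F$ meets that subset in codimension at least two.

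If $F$ is a curve, put $\Gamma=F$. Otherwise let $\Gamma$ be a general complete intersection curve of sufficiently ample divisors in a small $\mathbb Q$-factorialization of $F$. Ou's theorem [Ou17, Theorem 1.3] states that on a projective $\mathbb Q$-factorial log canonical variety with nef anticanonical class, the tangent sheaf restricts to a nef bundle on such a curve.

The curve $\Gamma$ avoids any given subset of codimension two, so we may regard it as lying in $X$. The normal bundle of $F$ is trivial along it. Therefore
$$T_X|_\Gamma\text{ is nef},\qquad K\cdot\Gamma<0,\qquad(D+\tau K)\cdot\Gamma=0 .$$

Choose $F$ and $\Gamma$ very general. Then, for all $m$ and $k$, the global sections of $\mathcal J_m(kD)$ span a space of the same dimension at a general point of $\Gamma$ as at a general point of $X$. This dimension is at least $|S_0(m,kD)|$, so (8) gives
$$h^0(X,\mathcal J_m(kD))\le C(m+k)^n\,h^0\big(\Gamma,\mathcal J_m(kD)|_\Gamma\big).$$

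Let $\mu_1,\dots,\mu_r$ be the Harder-Narasimhan slopes of $\mathcal E|_\Gamma$, listed with multiplicity. They are nonpositive and their sum is $K\cdot\Gamma$. Symmetric powers and tensor products of semistable bundles are semistable. By (1), $\mathcal J_m(kD)|_\Gamma$ therefore has a filtration with semistable quotients whose slopes, counted with multiplicity, are
$$kD\cdot\Gamma+\sum_iN_i(\lambda)\mu_i=\sum_i|\mu_i|\,\big(k\tau-N_i(\lambda)\big),\qquad|\lambda|=m .$$
A semistable bundle of negative slope has no sections, and one of slope $\mu\ge0$ has at most $\mu+1$ times its rank. Only those $\lambda$ with $N_i\le k\tau$ for some $i$ can contribute. Hence
$$Z_{kD}(q)\le C\sum_{\lambda:\ \min N_i\le k\tau}(|\lambda|+k)^{n+1}q^{|\lambda|}.$$

Take $\varepsilon=c/k$, fix $0<\eta<1$, and put $q_1=q^{1-\eta}$. The right side is at most
$$\frac{C_\eta\,k^{n+1}}{(q_1;q_1)_\infty^{r-1}\,(q_1;q_1)_{\lfloor k\tau\rfloor}} .$$
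Apply (6), and let $k\to\infty$ and then $\eta\to0$. $\square$

*Proof of Theorem 2.* Part (a) is Proposition 5.1 together with [BDPP13], and part (b) is Propositions 5.2 and 5.3. Every big class lies below an ample one. Since $\Phi$ is monotone, Proposition 5.3 shows that $\Phi<r\pi^2/6$ everywhere when $X$ is uniruled. $\square$

## 6. Lattice points and the minimal model program

We return to the polytope $P$ of the introduction, and first define $P^{(t)}$ precisely. Put $\Lambda_0=M_{\mathbb R}$ and $\tau_0=0$. Given an affine subspace $\Lambda_j$, let $I_j$ be the set of $i$ for which $\ell_i$ is not constant on $\Lambda_j$, and let
$$P_j(t)=\{u\in\Lambda_j\mid\ell_i(u)\ge t\text{ for all }i\in I_j\}.$$
If $\Lambda_j$ is a point, put $\tau_{j+1}=\infty$ and stop. Otherwise let $\tau_{j+1}$ be the largest $t$ for which $P_j(t)$ is nonempty, and let $\Lambda_{j+1}$ be the affine span of $P_j(\tau_{j+1})$. The $\Lambda_j$ are rational and strictly decreasing, and the $\tau_j$ are strictly increasing. For $\tau_j\le t<\tau_{j+1}$ we set $P^{(t)}=P_j(t)$. This polytope is full-dimensional in $\Lambda_j$.

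When $P$ comes from an ample divisor $D$ on a smooth toric variety and $t\le\tau_1$, the polytope $P^{(t)}$ is that of $D+tK$; these adjoint polytopes are studied in [DHNP13]. Their normal fans describe the minimal model program with scaling of $D$. The first collapse is a Fano fibration, and the process then resumes on the base. The final point also arises in Lagrangian Floer theory [FOOO10].

*Proof of Theorem 4.* Put $\kappa=\varepsilon k$ and $t_k=s/k$. Then $\kappa\sim t^{-1}\log(1/\varepsilon)\to\infty$, and $\log k=O(\kappa)$. A point $x\in\frac1kM$ has probability proportional to $\prod_if_q(k\ell_i(x))$, where $f_q$ is zero on negative integers. We will use (3) in combination with
$$q^{k\ell_i(x)-s}=e^{\kappa(t_k-\ell_i(x))}.$$

Suppose that $\tau_j\le t$ and that the distance from $x$ to $\Lambda_j$ tends to zero in probability. This is true for $j=0$. If $\Lambda_j$ is a point, we are done. Otherwise, condition on the translate of $\Lambda_j$ which contains $x$. It suffices to treat an arbitrary sequence of translates which have positive probability and converge to $\Lambda_j$. On each translate the factors with $i\notin I_j$ are constant, so the conditional law is proportional to
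$$\omega(x)=\prod_{i\in I_j}f_q(k\ell_i(x))\le1 .$$
Its support is bounded. Write $\ell=\min_{i\in I_j}\ell_i$, and fix a small $\eta>0$.

First suppose $t<\tau_{j+1}$. By (3), $\omega\to1$ uniformly where $\ell\ge t+\eta$, and $\omega\to0$ uniformly where $\ell\le t-\eta$. So the conditional laws converge to the uniform measure on $P_j(t)$, as claimed.

Now suppose $t\ge\tau_{j+1}$. For large $k$ the translate contains a point of $\frac1kM$ with $\ell\ge\tau_{j+1}-\eta$. At this point (3) gives
$$-\log\omega\le2r\,e^{\kappa(t_k-\tau_{j+1}+\eta)} .$$
At every point with $\ell\le\tau_{j+1}-2\eta$, it gives
$$-\log\omega\ge q\,e^{\kappa(t_k-\tau_{j+1}+2\eta)} .$$
The difference between these bounds eventually exceeds $e^{\kappa\eta}$, while the number of points is only $e^{O(\kappa)}$. So the conditional probability that $\ell\le\tau_{j+1}-2\eta$ tends to zero. Since $\eta$ is arbitrary, the law concentrates near $P_j(\tau_{j+1})\subseteq\Lambda_{j+1}$, and we may pass from $j$ to $j+1$. $\square$

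**Example 6.1.** In the setting of Example 2.1, formula (6) computes the function of Theorem 4.4. For the class $cD$ and the weight $cu$, with $u$ in the interior of $P$, its value is
$$\sum_{i=1}^r\Big(\frac{\pi^2}6-\mathrm{Li}_2\big(e^{-c\ell_i(u)}\big)\Big),$$
and $\Phi(cD)$ is the maximum of this expression over $P$. If $\sum v_i=0$, then as $c\to0$ it equals a term independent of $u$, minus $c\sum\ell_i(u)\log\ell_i(u)$, plus $O(c^2)$. We recover the potential $\prod\ell_i^{\,\ell_i}$ of [AS23], whose minimum point is the mean of their Gaussian.

**Remark 6.2.** The example shows that the factor $c$ in Theorem 2(b) is unnecessary in the toric setting. We do not know whether it can always be removed. We also do not know whether $\Phi$ is constant on the whole big cone of every non-uniruled variety, or how Theorem 3 continues beyond the pseudoeffective threshold when $X$ is not toric.
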